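\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Alex}{Alex}
\newcommand{\hinge}[3]{[#1\,{}^{#2}_{#3}]}
\newcommand{\tang}[3]{\tilde\measuredangle(#1\,{}^{#2}_{#3})}
\newcommand{\open}[1]{\mathopen]#1\mathclose[}

\begin{document}

\title{Globalization with a positive probability of convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nan Li's globalization theorem for
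incomplete local Alexandrov spaces. The proof works for every positive
probability of convexity, which answers a question of Li.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A complete length space belongs to $\Alex(\kappa)$, the class of Alexandrov
spaces of curvature $\ge\kappa$, when the $\kappa$-model angles of each
quadruple $(p;x_1,x_2,x_3)$ satisfy
\begin{equation}\label{quad}
 \tang p{x_1}{x_2}+\tang p{x_2}{x_3}+\tang p{x_3}{x_1}\le 2\pi
\end{equation}
whenever all three are defined. For a length space $\U$, possibly incomplete,
we write $\U\in\Alex_{loc}(\kappa)$ if \eqref{quad} holds in some neighborhood
of each point; Remark~\ref{defs} treats the formulation by hinges. The
globalization problem asks when the metric completion $\bar\U$ of such a space
lies in $\Alex(\kappa)$. It does if $\U$ is complete, by Burago, Gromov and
Perelman \cite{BGP}, and if $\U$ is geodesic, by Petrunin \cite{Pet}.

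Li \cite{Li} found that fewer geodesics suffice. Call $x$ \emph{visible} from
$p$ if some minimal geodesic from $p$ to $x$ lies in $\U$, and set
\[
 {\bf Pr}(p\prec[qs])=
 \frac{\mathcal H^1\{x\in[qs]: x\text{ is visible from }p\}}{|qs|},
\]
where $\mathcal H^1$ is Hausdorff outer measure. The space $\U$ is
\emph{weakly $\mathfrak p_\lambda$-convex} if, given $p,q,s\in\U$ and
$\epsilon>0$, one can move the three points by less than $\epsilon$ to
$p_1,q_1,s_1$ so that ${\bf Pr}(p_1\prec[q_1s_1])>\lambda-\epsilon$ for some
geodesic $[q_1s_1]\subset\bar\U$. We prove the following, with no assumption
on dimension or local compactness.

\begin{thmA}
Let $\kappa\in\mathbb R$ and $0<\lambda\le1$. The completion of any weakly
$\mathfrak p_\lambda$-convex space $\U\in\Alex_{loc}(\kappa)$ belongs to
$\Alex(\kappa)$.
\end{thmA}

The case $\lambda=1$ is Theorem A of \cite{Li}. Theorem B there is the case
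$\lambda>0$ under the extra assumption that $\bar\U$ already has some lower
curvature bound. Whether that assumption can be removed is the first of the two
questions raised in \cite{Li} and repeated in \cite{Li2}.

Li's proof starts from Petrunin's comparison near a geodesic, which is proved
with radial curves. It then assembles thin triangles by a weighted Alexandrov's
lemma, a Vitali covering and a chain of perturbations. We use none of these
tools, and we quote no globalization theorem. Two observations replace them.
\begin{itemize}
\item The usual induction for Toponogov's theorem can be kept inside an
ellipse $\{z:|pz|+|zq|<L\}$. Applied to thin ellipses, it gives the sharp
concavity of the distance from $p$ at the points visible from $p$.
\item On a small fixed ball, all distance functions satisfy the desired
concavity inequality up to a common error $M$. The convexity hypothesis
improves $M$ to $(1-\lambda)M$, so the least error is zero.
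\end{itemize}

Several ideas are borrowed. The iteration of hinges in Lemma~\ref{ellipse} is
that of Lang and Schroeder \cite{LS}, who simplified an argument of Plaut; it
was found independently by Petrunin, see \cite{AKP}. Petrunin \cite{Pet} also
remarks that a zigzag construction could replace his radial curves, and a
localization of the globalization argument to balls appears in \cite{LN}.
Lemma~\ref{thin} adapts the ultrapower argument that \cite{Pet} credits to
Lytchak. The barrier in Lemma~\ref{barrier} is Calabi's trick. Playing a crude
bound at all points against a sharp bound at visible points is Li's strategy,
and he iterates it on a global curvature bound to obtain his Theorem B.

Section 1 translates between hinges and a differential inequality. Sections 2
and 3 carry out the two observations, Section 4 finishes the proof, and
Section 5 shows that $\lambda=0$ must be excluded.

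\bigskip
\begin{center}{\bf Notation and conventions}\end{center}

\begin{itemize}
\item $\varpi$ -- the diameter of the model plane $\mathbb M^2_\kappa$, so
$\varpi=\infty$ if $\kappa\le0$. The model angle $\tang xpq$ at $x$ is defined
when $p,q\ne x$ and the triangle $xpq$ has perimeter $<2\varpi$. This is an
open condition, and the angle is continuous in the three distances.
\item $\sn$, $\cs$, $\md$ -- the functions given by $\sn''+\kappa\sn=0$,
$\sn(0)=0$, $\sn'(0)=1$, $\cs=\sn'$ and $\md(t)=\int_0^t\sn$. Thus
$\cs=1-\kappa\md$.
\item $[pq]$, $\open{pq}$ -- a geodesic and its interior. Geodesics are
minimal and have unit speed.
\item $\hinge xpq$ -- a hinge with sides $[xp]$ and $[xq]$ shorter than
$\varpi$. For such a hinge $H$, let $\tilde d(H)$ be the distance between the
ends of the hinge in $\mathbb M^2_\kappa$ with the same side lengths and
angle. It increases strictly with the angle. We call $H$ \emph{good} if
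$|pq|\le\tilde d(H)$. When $\tang xpq$ is defined, this means
$\measuredangle H\ge\tang xpq$. A hinge with a side of length zero counts as
good.
\item $\D u=u''+\kappa u-1$. Inequalities for $\D u$ on an interval are meant
in the sense of distributions on its interior.
\item $u_{p,\sigma}(t)=\md|p\,\sigma(t)|$, for a point $p$ and a geodesic
$\sigma$. In $\mathbb M^2_\kappa$ the cosine law gives $\D u_{p,\sigma}=0$.
\item $Y$ -- the ultrapower of $\U$ for a nonprincipal ultrafilter $\omega$ on
$\mathbb N$ (see \cite{AKP}). It is a geodesic space containing $\bar\U$
isometrically. Bounded sequences in $\bar\U$ have ultralimits in $Y$, with
$|xy|=\lim_\omega|x_ny_n|$, and each point of $Y$ is the ultralimit of a
sequence in $\U$. Balls and geodesics are taken in $Y$ unless we say otherwise.
\end{itemize}

\section{A barrier lemma}

Throughout, $\U\in\Alex_{loc}(\kappa)$. For $o\in\U$ and $0<r<\varpi/3$, call
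the ball $B_r(o)$ \emph{regular} if \eqref{quad} holds in $B_{2r}(o)\cap\U$.
It then holds in all of $B_{2r}(o)$, by passing to ultralimits. Let $\V_r$ be
the union of the regular balls of radius $r$, and let $\V=\bigcup_r\V_r$. Then
$\V$ is open and contains $\U$, and \eqref{quad} holds in $B_r(x)$ for every
$x\in\V_r$. We begin with the standard local facts.

\begin{lem}\label{local}
\leavevmode
\begin{enumerate}
\item A hinge with vertex in $\V_r$ and sides shorter than $r$ is good.
\item The angles between three geodesics issuing from a point of $\V$ have sum
at most $2\pi$. In particular, adjacent angles there have sum at most $\pi$.
\item If two geodesics $[0,l]\to Y$ agree near $0$ and one of them lies in
$\V$, then they coincide.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in\V_r$, $p,z\in B_r(x)\setminus\{x\}$ and $y\in\open{xp}$, $y\ne z$.
By \eqref{quad},
\begin{equation}\label{adj}
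 \tang yxz+\tang ypz\le\pi .
\end{equation}
The classical Alexandrov's lemma \cite{AKP,LS} says that \eqref{adj} is
equivalent to $\tang xyz\ge\tang xpz$. So the angle of a hinge at $x$ is the
increasing limit of its model angles as the sides shrink. This gives (1) and,
with \eqref{quad}, also (2).

For (3), suppose that the geodesics $\sigma,\tau$ agree on $[0,t]$, where
$0<t<l$. For small $h>0$, two model angles of the quadruple
$(\sigma(t);\sigma(t-h),\sigma(t+h),\tau(t+h))$ equal $\pi$. The third must
vanish, so $\sigma(t+h)=\tau(t+h)$. Hence the largest initial interval of
agreement is $[0,l]$.
\end{proof}

\begin{lem}\label{barrier}
Let $\sigma$ be a geodesic with $\sigma(0)=x\in\V$, let $0<|px|<\varpi$, and
let $\theta$ be the angle between $[xp]$ and the forward part of $\sigma$.
Suppose that $w\in[xp]\setminus\{x\}$ and that the hinges
$\hinge xw{\sigma(t)}$ with sides in $[xp]$ and $\sigma$ are good for small
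$|t|$. Then there is a smooth function $v\ge u_{p,\sigma}$ near $0$ with
\[
 v(0)=u_{p,\sigma}(0),\qquad v'(0)=-\sn|px|\cos\theta,\qquad
 \D v(0)\le\frac{\sn|pw|}{\sn|wx|}.
\]
\end{lem}

\begin{proof}
Put $a=|wx|$ and $b=|pw|$. In $\mathbb M^2_\kappa$ take a geodesic
$\tilde\sigma$ and a point $\tilde w$ at distance $a$ from $\tilde\sigma(0)$,
at angle $\theta$ to $\tilde\sigma$. The function
$\rho(t)=|\tilde w\,\tilde\sigma(t)|$ has
\[
 \rho(0)=a,\qquad\rho'(0)=-\cos\theta,\qquad
 \rho''(0)=\frac{\cs a}{\sn a}\sin^2\theta .
\]
The backward part of $\sigma$, if there is one, makes an angle at most
$\pi-\theta$ with $[xp]$. So $|w\,\sigma(t)|\le\rho(t)$ for small $t$ of either
sign. By the triangle inequality, $v=\md(b+\rho)\ge u_{p,\sigma}$ near $0$.
The values $v(0)$ and $v'(0)$ are as stated, and
\[
 \D v(0)=\Bigl(\sn(a+b)\frac{\cs a}{\sn a}-\cs(a+b)\Bigr)\sin^2\theta
 =\frac{\sn b}{\sn a}\sin^2\theta. \qedhere
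\]
\end{proof}

\begin{cor}\label{dict}
Let $\sigma$ be a geodesic in $\V\cap B_\varpi(p)$ and let $u=u_{p,\sigma}$.
\begin{enumerate}
\item If $\sigma\subset\V_r\cap B_R(p)$ with $R<\varpi$, then
$\D u\le C(\kappa,r,R)$.
\item If at each interior point $x$ of $\sigma$ the hinges $\hinge xpy$ with
$[xy]\subset\sigma$ sufficiently short are good, then $\D u\le0$.
\item If $\D u\le0$ and $\sigma=[xq]$ is shorter than $\varpi$, then every
hinge $\hinge xpq$ with side $\sigma$ is good.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $u$ is touched from above at each interior point by a smooth $v$
with $\D v\le C$ at that point. Then $\D u\le C$, because $u$ minus a second
primitive of $C+1-\kappa u$ is concave by the maximum principle. If $p$ lies on
$\sigma$, then $\D u=0$. Otherwise Lemma~\ref{barrier} supplies $v$. For (1)
take $|wx|=\min\{r/2,|px|\}$ and use Lemma~\ref{local}(1), which gives
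$C=\max_{[0,R]}\sn/\sn(r/2)$. For (2) take $w=p$.

For (3), let $\sigma(0)=x\ne p$, let $\tilde u$ be the counterpart of $u$ for
the model hinge, and put $h=u-\tilde u$. Then $h$ is Lipschitz, $h(0)=0$ and
$h''+\kappa h\le0$. Hence $h'\sn-h\cs$ is nonincreasing and tends to $0$ at
$0$, so $h/\sn$ is nonincreasing. Lemma~\ref{barrier}, with $w$ close to $x$,
gives $\limsup_{t\to0^+}h(t)/\sn t\le0$. Thus $h\le0$, and at the endpoint $q$
this is the assertion.
\end{proof}

\section{Comparisons in ellipses}

Write $E(p,q;L)=\{z\in Y:|pz|+|zq|<L\}$. If this set contains $x$, it contains
all geodesics $[xp]$ and $[xq]$.

\begin{lem}\label{ellipse}
If $L<\varpi$ and $E=E(p,q;L)\subset\V_r$, then every hinge $\hinge xpq$ with
$x\in E$ is good.
\end{lem}

\begin{proof}
Fix $r$. For $L\le r$ this is Lemma~\ref{local}(1). By induction, we may
therefore assume it for all ellipses with parameter at most $2L/3$.

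Suppose that $H=\hinge xpq$ has $x\in E$ and $\eta=|pq|-\tilde d(H)>0$. Name
its ends so that $|xq|\le|xp|$, and put $\ell=|xp|+|xq|<L$. Since
$\tilde d(H)\ge|xp|-|xq|$, we have $q\notin[xp]$ and $|xq|\ge\eta/2$. Take
$x'\in[xp]$ with $|xx'|=|xp|/3$, and form a hinge $H'=\hinge{x'}pq$ with
$[x'p]\subset[xp]$. We claim that
\begin{equation}\label{step}
 \measuredangle H\ge\tang x{x'}q
 \qquad\text{and}\qquad \tilde d(H')\le\tilde d(H).
\end{equation}

Put $\delta=(L-\ell)/2$ and let $y,y'\in[xx']$ with $|yy'|<\delta$. The ellipse
$E'=E(q,y';|qy|+\delta)$ contains $y$. Its parameter is at most $2L/3$, because
$|qy|\le|qx|+|xp|/3\le2\ell/3$. Moreover $E'\subset E$, since $z\in E'$ implies
\[
 |qz|+|zp|\le|qz|+|zy'|+|y'y|+|yp|<|qy|+|yp|+2\delta\le\ell+2\delta=L.
\]
By the induction hypothesis the hinges $\hinge yq{y'}$ are good. Now parts (2)
and (3) of Corollary~\ref{dict}, applied to $q$ and $[xx']$, show that
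$\hinge xq{x'}$ and $\hinge{x'}qx$ are good. This gives the first inequality in
\eqref{step}. With Lemma~\ref{local}(2) it also gives
$\measuredangle H'\le\pi-\tang{x'}xq$. Draw the model triangle
$\tilde x\tilde x'\tilde q$ and extend $[\tilde x\tilde x']$ beyond $\tilde x'$
to a point $\tilde p$ with $|\tilde x\tilde p|=|xp|$. The two angle
inequalities say that $\tilde d(H')\le|\tilde p\tilde q|\le\tilde d(H)$, which
proves \eqref{step}.

Repeat this step, always moving along the longer side. We obtain hinges $H_k$
with ends $p,q$, vertices $x_k\in E$ and $\tilde d(H_k)\le|pq|-\eta$. The sums
$\ell_k=|px_k|+|x_kq|$ are nonincreasing and at least $|pq|$. In the model
triangle of the $k$-th step, the two sides at $\tilde x_k$ have length at least
$\eta/6$. Their sum is less than $L<\varpi$ and exceeds the third side by
$\ell_k-\ell_{k+1}$, which tends to $0$. So the angle at $\tilde x_k$ tends to
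$\pi$, and by \eqref{step} so does $\measuredangle H_k$. Hence
$\ell_k-\tilde d(H_k)\to0$, contradicting $\ell_k-\tilde d(H_k)\ge\eta$.
\end{proof}

Geodesics of $\U$ provide ellipses to which the lemma applies.

\begin{lem}\label{thin}
If $[px]\subset\U$ and $w\in\open{px}$, then $E(w,x;L)\subset\V_r$ for some
$r>0$ and $L>|wx|$.
\end{lem}

\begin{proof}
Since $[px]$ is compact, there is $r$ such that $B_r(o)$ is regular for all
$o\in[px]$, and the distance to $[px]$ commutes with ultralimits. Suppose that
for each $n$ the ellipse $E(w,x;|wx|+1/n)$ has a point at distance $\ge r$ from
$[px]$. A suitable term of a sequence representing that point is a point
$z_n\in\U$ of the same ellipse at distance $>r/2$ from $[px]$. Then
$z=\lim_\omega z_n$ satisfies $z\notin[px]$ and $|wz|+|zx|=|wx|$. So
$[pw]\cup[wz]\cup[zx]$ is a geodesic that starts along $[px]$ and leaves it.
This contradicts Lemma~\ref{local}(3).
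\end{proof}

\begin{cor}\label{visible}
Let $x=\sigma(0)$ be an interior point of a geodesic $\sigma$, visible from
$p$, with $0<|px|<\varpi$. If $u=u_{p,\sigma}$ has a second order Taylor
expansion at $0$, then the value $\D u(0)$ computed from it is nonpositive.
\end{cor}

\begin{proof}
Take $[px]\subset\U$, $w\in\open{px}$ and $L<\varpi$ as in Lemma~\ref{thin}.
For $y$ close to $x$,
\[
 x\in E(w,y;L-|xy|)\subset E(w,x;L)\subset\V_r ,
\]
so the hinges $\hinge xwy$ are good by Lemma~\ref{ellipse}.
Lemma~\ref{barrier} gives $\D u(0)\le\sn|pw|/\sn|wx|$. Let $w\to p$.
\end{proof}

\section{Concavity from weak $\mathfrak p_\lambda$-convexity}

In this section and the next, $\U$ is weakly $\mathfrak p_\lambda$-convex with
$0<\lambda\le1$.

\begin{lem}\label{concave}
For every $p\in Y$ and every geodesic $\sigma\subset\V\cap B_\varpi(p)$ we have
$\D u_{p,\sigma}\le0$.
\end{lem}

\begin{proof}
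The assertion is local along $\sigma$. So we fix a regular ball $B$ and a
number $R<\varpi$, and prove it for the family $\mathcal F$ of all pairs
$(p,\sigma)$ with $p\in Y$ and $\sigma\subset B\cap B_R(p)$. By
Corollary~\ref{dict}(1), there is a least $M\ge0$ such that
$\D u_{p,\sigma}\le M$ for all pairs in $\mathcal F$. For each such pair,
\[
 \nu_{p,\sigma}=M-\D u_{p,\sigma}
\]
is a nonnegative distribution, hence a measure. We claim that
\begin{equation}\label{gain}
 \nu_{p,\sigma}(I)\ge\lambda M|I|
\end{equation}
for every open interval $I$ whose closure is interior to the domain of
$\sigma$. By outer regularity, \eqref{gain} gives
$\nu_{p,\sigma}\ge\lambda M\,dt$. Thus $\D u_{p,\sigma}\le(1-\lambda)M$
throughout $\mathcal F$, and minimality forces $M=0$.

To prove \eqref{gain}, let $I=(0,l)$. Represent $p$, $\sigma(0)$ and
$\sigma(l)$ by sequences in $\U$, and apply the convexity hypothesis to their
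$n$-th terms with $\epsilon=1/n$. This gives points $p_n$ and geodesics
$\sigma_n\colon[0,l_n]\to\bar\U$ with
${\bf Pr}(p_n\prec\sigma_n)>\lambda-1/n$. Their ultralimits are $p$ and a
geodesic from $\sigma(0)$ to $\sigma(l)$. That geodesic, preceded by the part
of $\sigma$ before time $0$, is still minimal, so it equals $\sigma|_{[0,l]}$
by Lemma~\ref{local}(3). Distances along these geodesics are $1$-Lipschitz in
$t$, so they converge uniformly along $\omega$. Therefore
$(p_n,\sigma_n)\in\mathcal F$ for $\omega$-almost all $n$, and
$\nu_n=\nu_{p_n,\sigma_n}$ converges along $\omega$ to $\nu_{p,\sigma}$ as a
distribution on $I$.

For these $n$ the function $u_n=u_{p_n,\sigma_n}$ is semiconcave. By Lebesgue's
theorem on the differentiation of monotone functions, it has a second order
Taylor expansion at almost every $t$, and $M-\D u_n(t)$ is the density of the
absolutely continuous part of $\nu_n$. By Corollary~\ref{visible}, this density
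is at least $M$ at almost every point visible from $p_n$. So the measurable set
where it is less than $M$ has measure at most $(1-\lambda+1/n)l_n$. Since
$\nu_n\ge0$, every $\phi\in C_c^\infty(I)$ with $0\le\phi\le1$ satisfies
\[
 \int\phi\,d\nu_{p,\sigma}=\lim_\omega\int\phi\,d\nu_n
 \ge M\Bigl(\int\phi\,dt-(1-\lambda)l\Bigr).
\]
Letting $\phi$ increase to $1$ on $I$ gives \eqref{gain}.
\end{proof}

\section{Quadruples in the metric completion}

\begin{proof}[{\bf Proof of Theorem A}]
We may assume that $\U$ is not a point. Let $S$ be the set of pairs
$(a,b)\in\bar\U^2$ such that $E(a,b;L)\subset\V$ for some $L>|ab|$. It is open
by the triangle inequality. It is also dense. Indeed, given distinct
$p,q\in\U$, the convexity hypothesis with $s$ close to $q$ and $\epsilon$ small
yields a geodesic of $\U$ with ends arbitrarily close to $p$ and $q$, and
Lemma~\ref{thin} applies to this geodesic.

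Hence the quadruples $(p;x_1,x_2,x_3)$ with $(p,x_i)\in S$ for all $i$ form an
intersection of three open dense subsets of $\bar\U^4$. By continuity it is
enough to prove \eqref{quad} for such a quadruple whose model angles are
defined. Choose geodesics $[px_i]$ in $Y$. They lie in $\V$ and are shorter
than $\varpi$. For $j\ne i$, the distance from $x_j$ to any point of $[px_i]$
is at most half the perimeter of $px_ix_j$, so it is less than $\varpi$. By
Lemma~\ref{concave} and Corollary~\ref{dict}(3),
\[
 \tang p{x_i}{x_j}\le\measuredangle\hinge p{x_i}{x_j}.
\]
The three angles on the right have sum at most $2\pi$ by Lemma~\ref{local}(2).
\end{proof}

\begin{remark}\label{defs}
In \cite{Li} the local hypothesis is stated through $\kappa$-domains: near each
point, hinges are good and adjacent angles have sum $\pi$, with geodesics taken
in the ultrapower when necessary. This implies our hypothesis by the usual
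argument. Given a quadruple in a small ball, take $p'\in\open{px_1}$. The angle
at $p'$ between $[p'x_2]$ and $[p'x_3]$ is at most the sum of their angles with
$[p'p]$. So the three angles between the $[p'x_i]$ have sum at most $\pi+\pi$,
and the same holds for the model angles. Now let $p'\to p$.

It even suffices to impose the $\kappa$-domain condition along geodesics of
$\U$. Under the convexity hypothesis, ultralimits of such geodesics join any
two points of $Y$. In a small ball they inherit \eqref{adj}, so their hinges
are good and their adjacent angles have sum at most $\pi$. The argument above
can then be run with these geodesics alone.
\end{remark}

\section{An example}

\begin{example}
Let $\U$ be a flat cone of total angle greater than $2\pi$ with its vertex $o$
removed. Then $\U\in\Alex_{loc}(0)$, and $\U$ is weakly $\mathfrak p_0$-convex
because $\bar\U$ is geodesic. If the angular distance between $p$ and $x$
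exceeds $\pi$, then $|py|=|po|+|oy|$ for all $y$ near $x$. A geodesic $\sigma$
through $x=\sigma(0)$ perpendicular to $[ox]$ therefore has
$\D u_{p,\sigma}(0)=|po|/|ox|>0$. So $\bar\U\notin\Alex(0)$, and Theorem A fails
for $\lambda=0$. The bound of Lemma~\ref{barrier} is attained here with $w=o$.
\end{example}

\begin{thebibliography}{AKP24}

\bibitem[AKP24]{AKP} S. Alexander, V. Kapovitch and A. Petrunin,
\emph{Alexandrov geometry: foundations}, Graduate Studies in Mathematics 236,
Amer. Math. Soc., 2024.

\bibitem[BGP92]{BGP} Yu. Burago, M. Gromov and G. Perelman,
\emph{A.\,D. Alexandrov spaces with curvature bounded below},
Russian Math. Surveys \textbf{47} (1992), no.~2, 1--58.

\bibitem[LS13]{LS} U. Lang and V. Schroeder,
\emph{On Toponogov's comparison theorem for Alexandrov spaces},
Enseign. Math. \textbf{59} (2013); arXiv:1207.3668.

\bibitem[LN26]{LN} N. Lebedeva and A. Nepechiy,
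\emph{Alexandrov regions}, arXiv:2609.36973.

\bibitem[Li15]{Li} N. Li,
\emph{Globalization with probabilistic convexity},
J. Topol. Anal. \textbf{7} (2015); arXiv:1310.6815.

\bibitem[Li19]{Li2} N. Li,
\emph{Lipschitz-volume rigidity and globalization}, arXiv:1911.00120.

\bibitem[Pet16]{Pet} A. Petrunin,
\emph{A globalization for non-complete but geodesic spaces},
Math. Ann. \textbf{366} (2016); arXiv:1208.3155.

\end{thebibliography}

\end{document}
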